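\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Random Graph-Homomorphisms and a Single Peak}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homomorphism of a graph $G$ to $\Z$ assigns integer heights to the
vertices, so that the heights of neighbors differ by exactly one.
Benjamini, Yadin and Yehudayoff proved that if all balls of radius $r$
in $G$ have at most $c\log\abs{G}$ vertices, where $c<1$, then a
uniformly random homomorphism takes more than $r$ values, with high
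probability. We prove this by one double count: a homomorphism of
small range can be changed inside a single ball so that any prescribed
vertex becomes its unique maximum.

We also give a short proof of their second result, the sharp
transition at $k=2\log n$ for the cycle of $n$ layers of size $k$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite connected bipartite graph. A \emph{homomorphism of
$G$} is an integer function on its vertices that changes by exactly
one along every edge. Fixing the value at one vertex leaves finitely
many homomorphisms, and a uniformly chosen one is called a $G$-indexed
random walk; see Benjamini, H\"aggstr\"om and Mossel \cite{BHM}. We
are interested in its range, the number of values it takes.

The main theorem of Benjamini, Yadin and Yehudayoff
\cite[Theorem~2.1]{BYY} bounds the range from below in terms of
$V(r)$, the largest size of a ball of radius $r$. If
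$V(r)\leq c\log\abs{G}$ for a constant $c<1$, then the range exceeds
$r$ with high probability. For bounded degree this gives a range of
$\Omega(\log\log\abs{G})$, which is the true order on expanders, by
results of Peled, Samotij and Yehudayoff \cite{PSY} and of Dong and
Park \cite{DP}.

The proof in \cite{BYY} has three parts. An iterative construction
shows that the boundary values on a ball have an extension of large
range. An induction packs many disjoint balls into $G$. Finally, the
balls are examined one after another by conditioning. This is the only
proof we know of in the literature. The extension to Lipschitz
functions by I\c{s}{\i}k and Park \cite{IP} follows the same plan.

Our proof needs no iteration, packing or conditioning. Take a
homomorphism of range at most $r$ and any vertex $v$, and raise a cone
at $v$ just above the global maximum. This erases at most $V(r-1)$
bits of information. The choice of $v$, which is worth $\log\abs{G}$
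bits, can be read from the result, since $v$ is now the unique
maximum. So the range is at most $r$ with probability at most
$2^{V(r-1)}/\abs{G}$ (Theorem~\ref{thm: main}).

Raising a homomorphism inside a ball, at the cost of a factor $2$ per
vertex, is an idea of \cite{BYY}, and the radius $r-1$ already appears
in \cite{IP}. Maxima of cones are a classical tool for Lipschitz
functions \cite{McShane}; the iteration in \cite[Lemma~2.4]{BYY}, once
unwound, also produces such a maximum. Counting preimages is standard
too (see, e.g., \cite[Section~3]{PS}). What we add is to take the
height of the cone from the global maximum of the homomorphism, rather
than from the boundary of the ball. The change then records its own
location, so there is no need to keep different balls apart.

How far can the logarithmic condition be relaxed? It is shown in
\cite{BYY} that at most a constant factor can be gained, by means of a
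sharp transition for a layered cycle $C_{n,k}$. We reprove this result
as well. Here we keep the ingredients of \cite{BYY}: constant layers,
a random walk bridge, the reflection principle, and ratios of
consecutive counts. The saving comes from counting cyclic words
directly. A similar transition for cycles with long-range edges was
proved by Peled and Spinka \cite{PS}.

After fixing notation, we prove the main theorem in
Section~\ref{sec: lower}; the whole argument is in
Section~\ref{sec: proof}. Section~\ref{sec: cycle} treats $C_{n,k}$
and is independent of Section~\ref{sec: lower}.
Section~\ref{sec: further} poses two questions.

\subsection{Notation and Definitions}

We write $\log$ for $\log_2$. Graphs are finite, connected and
bipartite (a graph that is not bipartite has no homomorphism to $\Z$).
We identify a graph $G$ with its vertex set, and write $\dist$ for the
graph distance. Let
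$$ B_r(v)=\set{u\in G : \dist(u,v)\leq r}
\qquad\textrm{and}\qquad V(r)=\max_{v\in G}\abs{B_r(v)} . $$
The set of homomorphisms of $G$ that vanish at a vertex $v_0$ is
$\Hom_{v_0}(G,\Z)$, and $\in_R$ stands for a uniformly random choice.
Since $G$ is connected, the values of a homomorphism $f$ form an
interval, so its \emph{range} is
$$ R(f)=\abs{f(G)}=\max f-\min f+1 . $$

\section{The Lower Bound for Graphs with Small Balls}
\label{sec: lower}

We prove the lower bound in a form that applies to each graph
separately.

\begin{thm} \label{thm: main}
Let $G$ be a graph, let $v_0\in G$, and let
$f\in_R\Hom_{v_0}(G,\Z)$. For every integer $r\geq 1$,
$$ \Pr[R(f)\leq r]\leq\frac{2^{V(r-1)}}{\abs{G}} . $$
\end{thm}

Before the proof, we note that Theorem~2.1 of \cite{BYY} follows in
full.

\begin{cor} \label{cor: BYY}
Let $\set{G_n}$ be graphs with $\abs{G_n}\to\infty$, let $v_n\in G_n$,
and let $f_n\in_R\Hom_{v_n}(G_n,\Z)$. Let $r=r(n)\in\N$, and let $c<1$
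be a constant. Suppose that for all large $n$, every ball of radius
$r$ in $G_n$ has at most $c\log\abs{G_n}$ vertices. Then
$\Pr[R(f_n)\leq r]=o(1)$.
\end{cor}

\begin{proof}
For $r=0$ the event is empty. Otherwise, for large $n$,
Theorem~\ref{thm: main} bounds its probability by $\abs{G_n}^{c-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}} \label{sec: proof}

Let $\cH=\Hom_{v_0}(G,\Z)$ and $A=\set{f\in\cH : R(f)\leq r}$. Given
$f\in A$ and $v\in G$, let $a$ be whichever of $\max f+1$ and
$\max f+2$ has the parity of $f(v)$, and define
\begin{equation} \label{eqn: cone}
g(u)=\max\set{f(u),\ a-\dist(u,v)} \qquad (u\in G).
\end{equation}
Since $f(u)\equiv f(v)+\dist(u,v) \pmod 2$, the two terms in
\eqref{eqn: cone} have the same parity. The function $g$ has three
properties.
\begin{enumerate}
\item \emph{$g$ is a homomorphism.} Along an edge each term changes by
at most one, hence so does $g$. The change is odd, because
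$g\equiv f \pmod 2$.

\item \emph{$g$ attains its maximum only at $v$.} Indeed, $g(v)=a$,
and at every other vertex both terms are less than $a$.

\item \emph{$g=f$ outside $B_{r-1}(v)$.} If $\dist(u,v)\geq r$, then,
as $R(f)\leq r$,
$$ a-\dist(u,v)\leq\max f+2-r\leq\min f+1\leq f(u)+1 , $$
and parity improves this to $a-\dist(u,v)\leq f(u)$.
\end{enumerate}

By property 1, the rule $(f,v)\mapsto g-g(v_0)$ maps $A\times G$ into
$\cH$. We count the preimages $(f,v)$ of a given $h\in\cH$. By
property 2, $h$ determines $v$. By property 3, $f-h$ is constant
outside $B=B_{r-1}(v)$.

For any set $B$, at most $2^{\abs{B}}$ functions $f\in\cH$ have $f-h$
constant outside $B$. To see this, translate $f$ so that it agrees
with $h$ outside $B$ (or at $v_0$, if $B=G$). The translate determines
$f$, since $f(v_0)=0$. As $G$ is connected, we can visit the remaining
vertices in a fixed order in which each has a neighbor whose value is
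already known. This leaves at most two values for each.

So every $h$ has at most $2^{V(r-1)}$ preimages, and
$\abs{A}\abs{G}\leq 2^{V(r-1)}\abs{\cH}$. \qed

\subsection{The Rate of Decay}

Corollary~\ref{cor: BYY} is stated in \cite{BYY} with $o(1)$, but the
proof there gives the rate
$\exp(-\Omega(\abs{G}^{1-c}/\log^2\abs{G}))$. Our argument does not
lose this. Raising several cones at once gives
$\exp(-\Omega(\abs{G}^{1-c}))$, and the cones are allowed to overlap.

\begin{prop}
In the setting of Theorem~\ref{thm: main}, let $x=2^{-V(r-1)}$. Then
$$ \Pr[R(f)\leq r]\leq 2^{1-x\abs{G}/2} . $$
\end{prop}

\begin{proof}
Let $W$ be a side of the bipartition with $\abs{W}\geq\abs{G}/2$. For
$f\in A$, the height $a$ is the same for all $v\in W$. Given a
non-empty $S\subseteq W$, let $g$ be the maximum of the functions
\eqref{eqn: cone} over $v\in S$. As before, $g$ is a homomorphism, it
attains its maximum exactly on $S$, and it equals $f$ outside
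$\bigcup_{v\in S}B_{r-1}(v)$. Thus $h=g-g(v_0)$ determines $S$, and
leaves at most $x^{-\abs{S}}$ choices for $f$.

Give the pair $(f,S)$ weight $x^{\abs{S}}$. The preimages of each $h$
have total weight at most $1$, so
$\abs{A}((1+x)^{\abs{W}}-1)\leq\abs{\cH}$. Hence
$\abs{A}(1+x)^{\abs{W}}\leq 2\abs{\cH}$. Finally, $1+x\geq 2^x$ for
$0\leq x\leq 1$.
\end{proof}

\section{The Layered Cycle - $C_{n,k}$} \label{sec: cycle}

Let $n\geq 4$ be even and let $k\geq 1$. The graph $C_{n,k}$ consists
of $n$ layers of $k$ vertices each, indexed by $\Z/n\Z$. Two vertices
are adjacent when their layers are consecutive.

\begin{thm} \label{thm: cycle}
Let $f\in_R\Hom_{v_0}(C_{n,k},\Z)$, and set
$\lambda=n/(2\sqrt{2^k-1})$. Then, for every $r>0$,
$$ \Pr[R(f)>3]\leq\lambda^2
\qquad\textrm{and}\qquad
\Pr[R(f)\leq r]\leq\frac{2r}{\sqrt{\lambda}} . $$
\end{thm}

The proof is in Section~\ref{sec: cycle proof}. To see the transition,
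let $\psi(n)\to\infty$. If $k=2\log n+\psi(n)$, then
$\lambda^2\leq 2^{-\psi(n)}$, so $R(f)\leq 3$ with high probability.
This is \cite[Theorem~3.1]{BYY}. If $k=2\log n-\psi(n)$, then
$\lambda\geq 2^{\psi(n)/2-1}$, so
$$ \Pr\left[R(f)\leq\frac{2^{\psi(n)/4}}{\psi(n)}\right]
\leq\frac{3}{\psi(n)}=o(1) . $$
This contains \cite[Theorem~3.2]{BYY}, where $\psi$ is assumed
monotone and the exponent is $\psi(n-2)/4$.

\subsection{Homomorphisms are Cyclic Words}

Put $m=n/2$ and $w=2^k-2$, so that $\lambda^2=m^2/(w+1)$. If a
homomorphism is not constant on some layer, then it takes two values
$z\pm1$ there, and it equals $z$ on both adjacent layers. Its values
on that layer are $z$ plus one of the $w$ non-constant vectors in
$\set{1,-1}^k$.

The constant layers therefore cut the $n$-cycle into arcs of lengths
one and two. Label each short arc by the increment $\pm1$ along it, in
the positive direction, and each long arc by the vector of its middle
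layer. The increments sum to zero. Conversely, every such labeled
partition of the cycle whose increments sum to zero comes from exactly
one element of $\Hom_{v_0}(C_{n,k},\Z)$.

Let $J$ be the number of arcs labeled $+1$, and let $N_j$ be the
number of homomorphisms with $J=j$, for $0\leq j\leq m$. Each of them
has $2j$ short arcs and $m-j$ long arcs. Mark one of these $m+j$ arcs.
A marked homomorphism is specified by the layer at which the marked
arc starts, together with the word of labels read from there. So, with
$0^0=1$,
$$ (m+j)N_j=n\cdot\frac{(m+j)!}{j!\,j!\,(m-j)!}\,w^{m-j} . $$
It follows that the probabilities $p_j=\Pr[J=j]$, with $p_{m+1}=0$,
satisfy
\begin{equation} \label{eqn: rec}
(m^2-j^2)\,p_j=w\,(j+1)^2\,p_{j+1} \qquad (0\leq j\leq m).
\end{equation}

\subsection{Proof of Theorem \ref{thm: cycle}}
\label{sec: cycle proof}

Summing \eqref{eqn: rec} over $j$ gives $m^2-\E[J^2]=w\,\E[J^2]$, that
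is, $\E[J^2]=\lambda^2$. If $J=0$, then all constant layers have the
same value, and $R(f)=3$. Thus
$\Pr[R(f)>3]\leq\Pr[J\geq1]\leq\lambda^2$.

For the second bound we may assume that $r$ is a positive integer.
Condition on $J=j$ and mark a uniformly chosen arc. The resulting word
is uniform, so its increments form a uniform arrangement of $j$ pluses
and $j$ minuses. Their partial sums, starting from $0$, are values of
$f$ up to a common shift. So if these sums reach $r$, then $R(f)>r$.
For $r\leq j$, reflecting the path after its first visit to $r$ shows
that this happens with probability
$$ \binom{2j}{j+r}\Big/\binom{2j}{j}
=\prod_{i=1}^{r}\left(1-\frac{r}{j+i}\right)
\geq 1-\frac{r^2}{j+1} . $$
For $r>j$ we have $r^2\geq j+1$. In both cases,
\begin{equation} \label{eqn: bridge}
\Pr[R(f)\leq r\mid J=j]\leq\min\set{1,\frac{r^2}{j+1}}
\leq\frac{r}{\sqrt{j+1}} .
\end{equation}

If $j+1\leq\lambda$, then $w(j+1)^2\leq m^2-(j+1)^2<m^2-j^2$, so
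\eqref{eqn: rec} gives $p_j\leq p_{j+1}$. With
$L=\lfloor\lambda\rfloor+1$ we therefore have
$p_0\leq\cdots\leq p_{L-1}$, and so $\Pr[J<t]\leq t/L$ for
$t=1,\ldots,L$. In other words, $J+1$ stochastically dominates a
uniform element of $\set{1,\ldots,L}$. Averaging \eqref{eqn: bridge},
$$ \Pr[R(f)\leq r]\leq\frac1L\sum_{i=1}^{L}\frac{r}{\sqrt{i}}
\leq\frac{2r}{\sqrt{L}}\leq\frac{2r}{\sqrt{\lambda}} , $$
as required. \qed

\section{Further Research} \label{sec: further}

\begin{enumerate}
\item By Theorem~\ref{thm: main}, the range exceeds $r$ with high
probability whenever $\log\abs{G}-V(r-1)\to\infty$. By
Theorem~\ref{thm: cycle}, this conclusion can fail when
$V(r-1)=(10+o(1))\log\abs{G}$: take $r=3$ and $G=C_{n,k}$ just above
the transition, where $V(2)=5k$. For which constants $c$ between $1$
and $10$ does $V(r-1)\leq c\log\abs{G}$ suffice?

\item The lower bound of \cite{IP} for $M$-Lipschitz functions is
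uniform in $M$. Counting preimages as in Section~\ref{sec: proof}
costs a factor $2M+1$ per vertex, so a uniform bound would need many
different peaks at each vertex. Is there an equally short proof in
that setting?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BHM}
I. Benjamini, O. H\"aggstr\"om and E. Mossel.
On random graph homomorphisms into $\Z$.
\emph{J. Combin. Theory Ser. B} 78 (2000), 86--114.

\bibitem{BYY}
I. Benjamini, A. Yadin and A. Yehudayoff.
Random graph-homomorphisms and logarithmic degree.
\emph{Electron. J. Probab.} 12 (2007), 926--950.
arXiv:math/0611416.

\bibitem{DP}
D. Dong and J. Park.
Range of random $\Z$-homomorphisms on weak expanders.
arXiv:2604.03119 (2026).

\bibitem{IP}
S. I\c{s}{\i}k and J. Park.
Random Lipschitz functions on graphs with weak expansion.
arXiv:2411.09640 (2024).

\bibitem{McShane}
E. J. McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

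\bibitem{PSY}
R. Peled, W. Samotij and A. Yehudayoff.
Lipschitz functions on expanders are typically flat.
\emph{Combin. Probab. Comput.} 22 (2013), 566--591.
arXiv:1203.3930.

\bibitem{PS}
R. Peled and Y. Spinka.
Random walk with long-range constraints.
arXiv:1310.1583 (2013).

\end{thebibliography}

\end{document}
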